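\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{slogan}[lemma]{Slogan}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cut}{\mathrm{cut}}

\title[Good bounds for six forms]{A Short Proof of Good Bounds for Six Forms of True Complexity One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi_1,\dots,\phi_6$ be integer linear forms in three variables whose tensor squares are linearly independent modulo a prime $p$. Manners proved, by iterating the Cauchy--Schwarz inequality, that the corresponding average of $1$-bounded functions $f_1,\dots,f_6$ on $\FF_p^n$ has modulus at most $\|f_j\|_{U^2}^{1/C}$ for each $j$, with $C$ independent of $p$ and $n$. We give a short, self-contained proof with the same tools. The system is encoded by a triangle in $\FF_p^2$, which we bisect until one of its sides is parallel to an axis. The resulting constant $C$ is polynomial in the size of the coefficients.
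\end{abstract}

\maketitle

\section{Introduction}

Counting the copies of a linear pattern in a subset of a finite abelian group $G$ leads to averages
\[
  \Lambda_\Phi(f_1,\dots,f_r)=\EE_{z\in G^d} f_1(\phi_1(z))\cdots f_r(\phi_r(z)),
\]
where $\Phi=(\phi_1,\dots,\phi_r)$ is a system of integer linear forms in $d$ variables and $|f_i|\le 1$. We take $G=\FF_p^n$ throughout. One would like to know which Gowers norm of $f_j$ controls such an average, and how well.

Extending an argument of Gowers \cite{G}, Green and Tao \cite{GT} bounded $|\Lambda_\Phi|$ by $\|f_j\|_{U^{s+1}}$, where $s$ is the \emph{Cauchy--Schwarz complexity} of $\Phi$. Gowers and Wolf \cite{GW1} found that a smaller $s$ can suffice. The relevant value is the \emph{true complexity} over $\FF_p$, which we define as the least $s$ for which the tensors $\phi_i^{\otimes(s+1)}$ are linearly independent modulo $p$. For instance, six generic forms in three variables have Cauchy--Schwarz complexity $2$ and true complexity $1$. For such systems, Gowers and Wolf \cite{GW1,GW2,GW3} obtained control by the $U^2$-norm through quadratic Fourier analysis, with bounds far from polynomial. Manners then proved the following.

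\begin{theorem}[{\cite[Theorem 1.5]{M1}}]\label{thm:main}
Let $\Phi$ be a system of six integer linear forms in three variables. There is a constant $C=C(\Phi)$ with the following property. If $p$ is any prime such that $\Phi$ has true complexity $1$ over $\FF_p$, if $n\ge1$, and if $f_1,\dots,f_6\colon\FF_p^n\to\CC$ satisfy $\|f_i\|_\infty\le1$, then
\[
  |\Lambda_\Phi(f_1,\dots,f_6)|\le\|f_j\|_{U^2}^{1/C}\qquad(1\le j\le 6).
\]
Furthermore, this bound follows from finitely many applications of the Cauchy--Schwarz inequality.
\end{theorem}

As in \cite[Section 3]{M1}, between applications of Cauchy--Schwarz we may change variables, fix some variables by pigeonholing, and treat a product of bounded functions as one function.

The proof in \cite{M1} keeps track of iterated fiber products by means of graphs of vector spaces. Its main step builds a graph with sixteen vertices, prunes it, and collapses it with specially constructed linear maps. Manners later treated arbitrary systems \cite{M2}, by developing a theory of arithmetic circuits made of Cauchy--Schwarz steps. The lighter method of Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS} gives $U^2$ control only when the Cauchy--Schwarz complexity is at most $1$ at some index, which fails for six forms in general position.

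Our purpose is to give a short direct proof of Theorem \ref{thm:main}. Two applications of Cauchy--Schwarz turn $\Lambda_\Phi$ into an average of four functions on $G^2$, whose coefficients form a triangle in $\FF_p^2$. Such an average is easy to bound if the triangle has a horizontal or vertical side. We reach that case by the following principle.

\begin{slogan}\label{slogan}
At the cost of a sixteenth power, the triangle may be cut in half along a median.
\end{slogan}

The reason is that one of the four functions can be replaced by an average of products over seven vertices of a cube, and we are free to choose where the cube points. This single substitution replaces the graph constructions of \cite{M1}.

\begin{remark}
The overall plan comes from \cite{M1}: find a move of four Cauchy--Schwarz steps that changes the coefficients predictably, run a Euclidean algorithm with it, and finish in a degenerate case with one more step. In particular, Proposition \ref{prop:axis} is the counterpart of \cite[Proposition 2.3]{M1}. Replacing a function by a dual function, as in \eqref{eq:stash}, is also a known device; it is used by Peluse and Prendiville \cite{PP}, and is called \emph{stashing} following \cite{M2} (see also \cite{KKL}). The conic in Section \ref{sec:reduction} is obtained by Steiner's classical construction. What we add is the reduction to triangles and the bisection move.
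\end{remark}

\begin{remark}
If the coefficients of $\Phi$ have modulus at most $K$, our proof gives $C=O(K^{72})$, where \cite{M1} gives $\exp(O(K^{O(1)}))$. It also gives $C=O(p^{12})$; in \cite{M1} a bound polynomial in $p$ is deduced from expansion in $\mathrm{PSL}_2(\FF_p)$. We do not recover the stronger bound $C=(\log 10K)^{O(1)}$ of \cite[Theorem 1.1.5]{M2}. A separate construction \cite[Theorem 1.7]{M1}, not revisited here, shows that $C$ cannot be an absolute constant.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:prelim} defines the average attached to a triangle and settles the case of a side parallel to an axis. Section \ref{sec:reduction} passes from six forms to a triangle. Section \ref{sec:bisect} makes Slogan \ref{slogan} precise and deduces the theorem. No result from the papers cited above is assumed.

\subsection{Notation}
A complex-valued function is \emph{bounded} if its modulus is at most $1$. For a function $f$ on a finite abelian group $Y$, put $\Delta_hf(x)=f(x)\overline{f(x+h)}$, so that
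\[
  \|f\|_{U^k}^{2^k}=\EE_{x,h_1,\dots,h_k\in Y}\Delta_{h_1}\cdots\Delta_{h_k}f(x).
\]
We write $\Pi(Y)=\{(y_1,y_2,y_3)\in Y^3: y_1+y_2+y_3=0\}$. The \emph{cut norm} of $F\colon G^2\to\CC$ is
\[
  \|F\|_\cut=\max_{u,v\text{ bounded}}\Big|\EE_{s,t\in G}F(s,t)u(s)v(t)\Big|.
\]
A linear map over $\FF_p$ and the map it induces on tuples of elements of $G$ have the same name. Implied constants are absolute.

\section{Preliminaries concerning triangle averages}\label{sec:prelim}

We begin with the standard form of iterated Cauchy--Schwarz (compare \cite{G,GT}).

\begin{lemma}\label{lem:cs}
Let $H_1,\dots,H_k$ be subgroups of a finite abelian group $X$, and let $B_i\colon X\to\CC$ be bounded and invariant under translation by $H_i$. Then for every $W\colon X\to\CC$,
\[
  \Big|\EE_{x\in X}W(x)B_1(x)\cdots B_k(x)\Big|^{2^k}\le\EE_{x\in X}\ \EE_{h_1\in H_1,\dots,h_k\in H_k}\Delta_{h_1}\cdots\Delta_{h_k}W(x).
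\]
If $W=g\circ\pi$ for a homomorphism $\pi\colon X\to Y$ that maps every $H_i$ onto $Y$, then the right side equals $\|g\|_{U^k}^{2^k}$.
\end{lemma}

\begin{proof}
For $k=1$, the left side is
\[
  \Big|\EE_xB_1(x)\EE_{h\in H_1}W(x+h)\Big|^2\le\EE_x\Big|\EE_{h\in H_1}W(x+h)\Big|^2=\EE_x\EE_{h\in H_1}\Delta_hW(x).
\]
For $k>1$, use this case to remove $B_k$. Raise the result to the power $2^{k-1}$ and move the power inside the average over $h_k$, again by Cauchy--Schwarz. Each $\Delta_{h_k}B_i$ is bounded and $H_i$-invariant, so induction applies. The last assertion holds because $\pi(x),\pi(h_1),\dots,\pi(h_k)$ are independent and uniform in $Y$.
\end{proof}

Let $A=G^2$, and let $(a,b)\in\FF_p^2$ act on $A$ by $(a,b)(s,t)=(as,bt)$.

\begin{definition}
A \emph{triangle} is a triple $P=(P_1,P_2,P_3)$ of non-collinear points of the affine plane $\FF_p^2$. For $x\in\Pi(A)$, write $P\cdot x=P_1x_1+P_2x_2+P_3x_3\in A$. For functions $F,g_1,g_2,g_3$ on $A$, set
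\begin{align*}
  T_P(F;g_1,g_2,g_3)&=\EE_{x\in\Pi(A)}F(P\cdot x)\,g_1(x_1)g_2(x_2)g_3(x_3),\\
  N_P(F)&=\max_{g_1,g_2,g_3\text{ bounded}}|T_P(F;g_1,g_2,g_3)|.
\end{align*}
\end{definition}

Permuting the vertices of $P$ does not change $N_P(F)$. Nor does translating $P$, since $x_1+x_2+x_3=0$.

Given $P$ and a bounded $F$, choose $g_1,g_2,g_3$ attaining the maximum, and define the \emph{dual function}
\[
  D(w)=\EE_{x\in\Pi(A):\,x_1=w}F(P\cdot x)\,g_2(x_2)g_3(x_3)\qquad(w\in A).
\]
It is bounded, and for every $g\colon A\to\CC$ we have
\begin{equation}\label{eq:dual}
  \EE_{w\in A}D(w)g(w)=T_P(F;g,g_2,g_3).
\end{equation}
Using this with $g=g_1$ and with $g=\overline D$, we get from Cauchy--Schwarz that
\begin{equation}\label{eq:stash}
  N_P(F)^2\le\EE_{w\in A}|D(w)|^2=T_P(F;\overline D,g_2,g_3).
\end{equation}
This already suffices for the triangles at which our algorithm will stop.

\begin{proposition}\label{prop:axis}
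If the triangle $P$ has a side parallel to a coordinate axis, then $N_P(F)^2\le\|F\|_\cut$ for every bounded $F$.
\end{proposition}

\begin{proof}
The two coordinates of $A$ play symmetric roles. So, after permuting and translating the vertices, we may assume that $P_1=(0,\beta)$, $P_2=(0,0)$ and $P_3=(\alpha,\gamma)$. Here $\alpha,\beta\ne0$, as the vertices are not collinear. Take $g_2,g_3,D$ as above. For bounded $g$,
\[
  T_P(F;g,g_2,g_3)=\EE_{s,t\in\Pi(G)}F(\alpha s_3,\beta t_1+\gamma t_3)\,g(s_1,t_1)\,g_2(s_2,t_2)\,g_3(s_3,t_3).
\]

First fix $s_3$ and $t_2$, leaving $s_1$ and $t_1$ as the free variables. The factor $g_2$ now depends only on $s_1$, and the factors $F$ and $g_3$ only on $t_1$. Hence the average has modulus at most $\|g\|_\cut$, and \eqref{eq:stash} gives $N_P(F)^2\le\|\overline D\|_\cut=\|D\|_\cut$.

Next let $g(s_1,t_1)=u(s_1)v(t_1)$ with $u,v$ bounded. This time fix $s_2$ and $t_3$, leaving $s_3$ and $t_1$ free. The factors $u$ and $g_3$ depend only on $s_3$, and the factors $v$ and $g_2$ only on $t_1$. Since $s_3\mapsto\alpha s_3$ and $t_1\mapsto\beta t_1+\gamma t_3$ are bijections of $G$, the average has modulus at most $\|F\|_\cut$. By \eqref{eq:dual}, this says that $\|D\|_\cut\le\|F\|_\cut$.
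\end{proof}

\section{From six forms to a triangle}\label{sec:reduction}

The next proposition is the only place where the true complexity hypothesis is used.

\begin{proposition}\label{prop:reduce}
Let $\Phi$, $p$, $f_1,\dots,f_6$ and $j$ be as in Theorem \ref{thm:main}, and suppose the coefficients of $\Phi$ have modulus at most $K$. Then there are a triangle $P$, whose coordinates are represented by integers of size $O(K^6)$, and a bounded $F\colon A\to\CC$, such that
\[
  |\Lambda_\Phi(f_1,\dots,f_6)|^4\le N_P(F)\qquad\text{and}\qquad\|F\|_\cut\le\|f_j\|_{U^2}.
\]
\end{proposition}

\begin{proof}
All linear algebra is over $\FF_p$. By hypothesis, the tensors $\phi_i\otimes\phi_i$ form a basis of the six-dimensional space of symmetric $3\times3$ matrices. This has two consequences, valid also for $p=2$.
\begin{enumerate}
\item[(i)] Any two of the forms are independent, and no four lie in a two-dimensional space, because the symmetric tensors over such a space have dimension $3$.
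\item[(ii)] A quadratic form $q(\psi)$ on $(\FF_p^3)^*$ that vanishes at every $\phi_i$ vanishes identically, because it is a linear function of $\psi\otimes\psi$.
\end{enumerate}

Identify each form with its vector of coefficients, and write $[ikl]=\det(\phi_i,\phi_k,\phi_l)$, an integer of size $O(K^3)$. Relabel so that $j=4$ and so that, if the other five forms contain a dependent triple, then $\phi_1,\phi_2,\phi_3$ is such a triple. By (i), the determinants $[12k]$, $[13k]$, $[23k]$ are then non-zero modulo $p$ for $k=5,6$.

For $k=5,6$, use the cross product to define $\sigma_k\colon\Pi(\FF_p)\to\ker\phi_k$ by
\[
  \sigma_k s=[13k]\,s_1\,(\phi_2\times\phi_k)+[23k]\,s_2\,(\phi_1\times\phi_k).
\]
Since $\phi_i(\phi_l\times\phi_k)=[ilk]$ and $s_1+s_2=-s_3$, we have
\begin{equation}\label{eq:diag}
  \phi_1(\sigma_ks)=[13k][12k]\,s_1,\qquad
  \phi_2(\sigma_ks)=[23k][21k]\,s_2,\qquad
  \phi_3(\sigma_ks)=[13k][23k]\,s_3.
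\end{equation}
Thus $\sigma_k$ is injective, and so is an isomorphism onto the plane $\ker\phi_k$. Also
\[
  \phi_4(\sigma_5s)=a_1s_1+a_2s_2,\qquad \phi_4(\sigma_6t)=b_1t_1+b_2t_2,
\]
where each of $a_1,a_2,b_1,b_2$ is a product of two determinants, and so has size $O(K^6)$. Put $P_1=(a_1,b_1)$, $P_2=(a_2,b_2)$ and $P_3=(0,0)$.

We check that $P$ is a triangle. As $\ker\phi_5\ne\ker\phi_6$, there is a basis $e,e'$ of $\Pi(\FF_p)$ with $\sigma_6e\notin\ker\phi_5$. The quadratic form
\[
  q(\psi)=\psi(\sigma_5e)\,\psi(\sigma_6e')-\psi(\sigma_5e')\,\psi(\sigma_6e)
\]
vanishes exactly when $\psi\circ\sigma_5$ and $\psi\circ\sigma_6$ are linearly dependent. It therefore vanishes at $\phi_5$ and $\phi_6$, and by \eqref{eq:diag} at $\phi_1,\phi_2,\phi_3$. On the other hand, $\sigma_5e,\sigma_5e',\sigma_6e$ is a basis of $\FF_p^3$, and the form $\psi$ with values $0,1,1$ on this basis has $q(\psi)=-1$. So $q(\phi_4)\ne0$ by (ii). This means that $a_1b_2-a_2b_1\ne0$ in $\FF_p$, as required.

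Now apply Lemma \ref{lem:cs} on $G^3$, with the subgroups $\ker\phi_5$ and $\ker\phi_6$, to remove $f_5$ and $f_6$:
\[
  |\Lambda_\Phi(f_1,\dots,f_6)|^4\le\EE_{z\in G^3}\ \EE_{s,t\in\Pi(G)}\ \prod_{i=1}^4\big(\Delta_{\phi_i(\sigma_5s)}\Delta_{\phi_i(\sigma_6t)}f_i\big)(\phi_i(z)).
\]
Fix a $z$ that maximizes the modulus of the inner average. Put $w=\phi_4(z)$ and $x_i=(s_i,t_i)$, so that $x$ is uniform in $\Pi(A)$. For $i\le3$, the $i$th factor is a bounded function of $x_i$, by \eqref{eq:diag}. The fourth factor is $F(P\cdot x)$, where
\[
  F(h,h')=f_4(w)\,\overline{f_4(w+h)}\,\overline{f_4(w+h')}\,f_4(w+h+h').
\]
This proves the first inequality. For the second, absorb the first three factors of $F$ into the test functions $u(h)$ and $v(h')$ of the cut norm, and apply Lemma \ref{lem:cs} on $G^2$ with the two coordinate subgroups, $\pi(h,h')=h+h'$ and $g=f_4(w+\cdot\,)$.
\end{proof}

\section{The bisection strategy for Theorem \ref{thm:main}}\label{sec:bisect}

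It remains to bound $N_P(F)$ by a power of $\|F\|_\cut$ for an arbitrary triangle. Our tool is the following form of Slogan \ref{slogan}.

\begin{lemma}\label{lem:bisect}
Let $p$ be odd, and let $P$ be a triangle with no side parallel to a coordinate axis. Let $P'$ be the triangle $\big(P_1,\tfrac12(P_1+P_2),P_3\big)$. Then $N_P(F)^{16}\le N_{P'}(F)$ for every bounded $F$.
\end{lemma}

We first show how to iterate this lemma, and then prove it.

\subsection{The effect of repeated bisection}

The iteration is a variant of the binary Euclidean algorithm, run on the first coordinates of the vertices.

\begin{proposition}\label{prop:euclid}
Let $P$ be a triangle whose vertices have first coordinates represented by integers $a_1,a_2,a_3$, and let $m\ge0$ be an integer such that
\begin{equation}\label{eq:vdm}
  |a_1-a_2|\,|a_1-a_3|\,|a_2-a_3|<2^m.
\end{equation}
Then $N_P(F)^{2\cdot16^m}\le\|F\|_\cut$ for every bounded $F$.
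\end{proposition}

\begin{proof}
We use induction on $m$. If a side of $P$ is parallel to an axis, the claim follows from Proposition \ref{prop:axis}, since $N_P(F)\le1$. This covers both $m=0$ and $p=2$, as in these cases two of the $a_i$ agree modulo $p$.

Otherwise, note that two of the three integers have the same parity. Permute the vertices so that these are $a_1$ and $a_2$, with $|a_1-a_3|\le|a_2-a_3|$. Passing from $P$ to $P'$ replaces $a_2$ by the integer $a_2'=(a_1+a_2)/2$, and
\[
  |a_1-a_2'|=\tfrac12|a_1-a_2|,\qquad |a_2'-a_3|\le\tfrac12\big(|a_1-a_3|+|a_2-a_3|\big)\le|a_2-a_3|.
\]
So $P'$ satisfies \eqref{eq:vdm} with $m-1$ in place of $m$. By Lemma \ref{lem:bisect} and the inductive hypothesis,
\[
  N_P(F)^{2\cdot16^m}\le N_{P'}(F)^{2\cdot16^{m-1}}\le\|F\|_\cut.\qedhere
\]
\end{proof}

\subsection{Implementing a bisection}

\begin{proof}[Proof of Lemma \ref{lem:bisect}]
Take $g_2,g_3,D$ as in Section \ref{sec:prelim}. The functions $g_2(x_2)$, $g_3(x_3)$ and $F(P\cdot x)$ on $\Pi(A)$ are invariant under the subgroups $\{x_2=0\}$, $\{x_3=0\}$ and $\{P\cdot x=0\}$ respectively. The map $x\mapsto x_1$ sends each of these subgroups onto $A$. For the last one, this is because
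\[
  P\cdot x=(P_1-P_3)x_1+(P_2-P_3)x_2
\]
and both coordinates of $P_2-P_3$ are non-zero. Hence \eqref{eq:stash} and Lemma \ref{lem:cs} give $N_P(F)^2\le\|\overline D\|_{U^3}=\|D\|_{U^3}$.

Expand $\|D\|_{U^3}^8$ as an average over cubes, and apply \eqref{eq:dual} to the copy of $D$ at the vertex $\omega=0$. Writing $\mathcal C$ for complex conjugation and $|\omega|=\omega_1+\omega_2+\omega_3$, we obtain
\begin{equation}\label{eq:cube}
  N_P(F)^{16}\le\EE_{x\in\Pi(A)}\ \EE_{h\in A^3}F(P\cdot x)\,g_2(x_2)g_3(x_3)\prod_{\omega\in\{0,1\}^3\setminus\{0\}}\mathcal C^{|\omega|}D(x_1+\omega\cdot h).
\end{equation}
Substitute $y=(x_1-x_2,\,2x_2,\,x_3)$. As $p$ is odd, this is a bijection of $\Pi(A)$, and
\[
  P\cdot x=P'\cdot y,\qquad x_1=\tfrac12(y_1-y_3),\qquad x_2=\tfrac12y_2,\qquad x_3=y_3.
\]
For each $y$, translate $h$ by $\tfrac12(y_3,y_3,-y_1)$. The argument $x_1+\omega\cdot h$ becomes $\tfrac12\ell_\omega(y)+\omega\cdot h$, where
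\[
  \ell_\omega(y)=(1-\omega_3)y_1+(\omega_1+\omega_2-1)y_3=
  \begin{cases}
    y_1&\text{if }\omega=100\text{ or }010,\\
    -y_2&\text{if }\omega=110,\\
    (\omega_1+\omega_2-1)y_3&\text{if }\omega_3=1.
  \end{cases}
\]
Now fix $h$. Every factor in \eqref{eq:cube} other than $F(P'\cdot y)$ is a bounded function of just one of $y_1,y_2,y_3$. The average over $y$ therefore has modulus at most $N_{P'}(F)$, and averaging over $h$ proves the lemma.
\end{proof}

\begin{remark}
The translation of $h$ is suggested by the parallelogram law. For a quadratic form $Q$ and $y\in\Pi(A)$, it reads $Q(y_1-y_3)=2Q(y_1)-Q(y_2)+2Q(y_3)$. So if $g_1$ were a quadratic phase, $g_1(x_1)$ would factor into functions of $y_1$, $y_2$ and $y_3$. The cube supplies such a factorization on average, with no need for an inverse theorem.
\end{remark}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
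Take $P$ and $F$ from Proposition \ref{prop:reduce}. The left side of \eqref{eq:vdm} is $O(K^{18})$, so \eqref{eq:vdm} holds for some $m$ depending only on $K$, with $2^m=O(K^{18})$. By Proposition \ref{prop:euclid},
\[
  |\Lambda_\Phi(f_1,\dots,f_6)|^{8\cdot16^m}\le N_P(F)^{2\cdot16^m}\le\|F\|_\cut\le\|f_j\|_{U^2}.
\]
Thus $C=8\cdot16^m=O(K^{72})$ works for all admissible $p$, $n$ and $j$. Choosing the representatives $a_i$ in $\{0,\dots,p-1\}$ instead allows $2^m\le2p^3$, and so $C=O(p^{12})$. Finally, every inequality between averages above came from Cauchy--Schwarz or from fixing variables, and Cauchy--Schwarz was used $O(m+1)$ times.
\end{proof}

\end{document}
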